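# On the optimal interpolation between weak and strong coupling expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely many terms of the small-$g$ and large-$g$ expansions of a physical quantity are compatible with many interpolating functions. Honda proposed to select among them by comparison with the two series in the regions where these are reliable. We show that this criterion can fail by an arbitrarily large factor, and we replace it by a provably optimal one. Given bounds on the remainders of the two series in a sector around the positive axis, we construct an explicit interpolating function with a closed-form error bound. At every coupling and every finite order, no method has a smaller worst-case error. The distance to this function ranks any set of candidates with the best possible guarantee. Both series may diverge, and no positivity is assumed. We also determine when the error tends to zero and find sharp rates. The hypotheses are verified for zero-dimensional $\varphi^4$ theory, for $\varphi^4$ theory on any finite lattice, and for the $c=1$ string at self-dual radius.

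## 1 Introduction

Many quantities in field theory and statistical mechanics can be expanded at both ends of the range of a coupling $g$, while the region of interest lies in between. The usual remedy is a function that matches both expansions, such as a two-point Padé approximant [1] or Sen's fractional power of a polynomial [2]. Honda [3] unified these as fractional powers of rational functions (FPR) and pointed out the resulting "landscape problem": there are many candidates, and their accuracies differ greatly. He proposed a selection criterion, tested it in examples, and asked for a rigorous treatment and for a criterion that needs less large-order information.

Later work on this problem has been mostly empirical or statistical. Takimi [4] argued that the criterion is insufficient and tested variants of it by random sampling. Order-dependent mappings [5] supply further candidates. Bayesian model mixing [6] gives credibility intervals that depend on an error model. Recently Zhu, Kökcü and Yang [7] applied two-point Padé approximants to lattice $\varphi^4$ theory and explained their convergence heuristically.

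Rigorous results exist in two neighbouring settings. Two-point Padé approximants are controlled for Stieltjes functions [8], but this positivity is special. Even the zero-dimensional $\varphi^4$ integral of [3] is not a Stieltjes function of $g$, since its derivative vanishes at $g=0$. Costin and Dunne [9] found an optimal reconstruction from one convergent Taylor series on a known Riemann surface. For a divergent series their result concerns the Borel transform. To our knowledge the following question has remained open: *what is the best accuracy attainable from finitely many terms of two possibly divergent expansions, and which function attains it?*

We answer this question exactly when the remainders obey known bounds in a sector.

- Theorem 1 gives an explicit interpolating function $G_*$ and an explicit function $W$ with $|F-G_*|\le W$. No method, linear or not, can guarantee less at any $g$.
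- Theorem 2 gives a criterion whose choice is within $2\|W\|$ of the best candidate. No criterion can guarantee less.
- Theorem 3 gives a necessary and sufficient condition for convergence, and sharp rates.

The tools are classical. Dividing by an auxiliary function inside a Cauchy integral is Carleman's idea [10]. The envelope of remainder bounds and the associated outer functions occur in the uniqueness theory of asymptotic series [10, 11, 12]. Lower bounds from a pair $\pm W$, and optimal formulas built from an extremal function, are standard in optimal recovery, where the data are interior values [13] or inexact boundary values [14]. Sharp propagation of remainder bounds in the complex plane was studied in [15]. Our contribution is the exact finite-order solution for data consisting of two asymptotic expansions, together with its consequences.

Section 2 gives the counterexample and constructs $G_*$. Section 3 states the criterion and analyses the four types of expansions distinguished in [3]. Section 4 treats examples and section 5 discusses limitations. One lower bound is proved in appendix A.

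## 2 Interpolating functions

As in [3], the truncated expansions of $F(g)$ are

$$
F_s^{(k)}(g)=g^a\sum_{i=0}^{k}s_ig^i,\qquad F_l^{(k)}(g)=g^b\sum_{i=0}^{k}l_ig^{-i},\tag{2.1}
$$

and we set $F_s^{(-1)}=F_l^{(-1)}=0$. Any of the coefficients may vanish.

### 2.1 The FPR and the window criterion

An FPR has the form $s_0g^aR(g)^\alpha$, where the rational function $R$ is fixed by matching $F_s^{(m)}$ and $F_l^{(n)}$. The case $\alpha=1$ is the Padé approximant $\mathcal P_{m,n}$. The criterion of [3] selects the candidate $G$ that minimizes

$$
I_s[G]+I_l[G]=\int_0^{g_s^*}\big|G-F_s^{(N_s^*)}\big|\,dg+\int_{g_l^*}^{\Lambda}\big|G-F_l^{(N_l^*)}\big|\,dg ,\tag{2.2}
$$

with $\Lambda=1000$. For convergent series the two windows lie inside the domains of convergence. The criterion was expected to work in the absence of effects such as $e^{-g-1/g}$, which both series miss.

### 2.2 A counterexample

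**Proposition 1.** *For every $M>0$ there are a rational function $F$ and two Padé approximants of it, all without poles on $[0,\infty)$, with the following property. For any windows inside the domains of convergence and all sufficiently large $N_s^*,N_l^*$, criterion (2.2) prefers the approximant whose true error is more than $M$ times that of the other. The error may be the maximum error, or the mean absolute or relative error on $[0,\Lambda]$.*

*Proof.* For $0<q<1$ let

$$
Y=\frac{36g}{(5g+1)(g+5)},\qquad F=\frac{1+Y+qY^2}{1+g},
$$

$$
G_0=\frac1{1+g},\qquad G_2=\frac{1}{1+g}\Big(1+\frac{Y}{1-qY}\Big).
$$

Then

$$
F-G_0=\frac{Y(1+qY)}{1+g},\qquad G_2-F=\frac{q^2Y^3}{(1-qY)(1+g)}.\tag{2.3}
$$

The function $Y$ has simple zeros at $0$ and $\infty$, and $G_2$ has degree $[2/3]$. Hence $G_0=\mathcal P_{0,0}$ and $G_2=\mathcal P_{2,2}$. Neither has a pole for $g\ge0$, because

$$1-Y=\frac{5(g-1)^2}{(5g+1)(g+5)}\ge0 .$$

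The two series converge for $|g|<1/5$ and $|g|>5$. For positive $g$ in these regions $Y<9/13$, so

$$
\frac{|G_2-F|}{|G_0-F|}=\frac{q^2Y^2}{1-q^2Y^2}<\frac{81}{88}.
$$

The series converge uniformly on the windows, so (2.2) prefers $G_2$ at all large orders.

Now let $q\to1$. We have $|G_0-F|\le2$, whereas $G_2-F$ increases to a function with a double pole at $g=1$. Since $1\le(1+g)F\le3$, all three errors of $G_2$ diverge while those of $G_0$ stay bounded. ∎

The inequality on the windows is pointwise, so the example also defeats the three variants of (2.2) proposed in [4].

### 2.3 Remainder bounds and the ambiguity function

Some prior information is necessary, since adding a bump supported at intermediate $g$ changes no coefficient. Let

$$
S=\{z:\ 0<|z|<\infty,\ |\arg z|\le\theta\},\qquad \rho=\frac{\pi}{2\theta}.
$$

Here $\theta>0$ is arbitrary, and $S$ lies on the Riemann surface of the logarithm. Fix a finite list of bounds

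$$
|F(z)-T_j(z)|\le A_j|z|^{p_j}\qquad(z\in S),\tag{2.4}
$$

with $A_j>0$. Each pair $(T_j,p_j)$ is either $(F_s^{(k-1)},a+k)$ or $(F_l^{(k-1)},b-k)$ for some $k\geq0$.

We call $F$ *admissible* if it is continuous on $S$, holomorphic inside, and satisfies (2.4). A *method* is any map from the coefficients occurring in the $T_j$ to functions on $(0,\infty)$. It may depend on $\theta$ and on the $A_j$.

For divergent series, (2.4) consists of finitely many of the estimates used in proofs of Borel summability, although our sector may be much narrower. For convergent series it follows from boundedness.

**Lemma 1.** *Let $f=\sum_i f_iz^i$ for $|z|<R$, and let $|f|\le M$ on this disc and on $S$. Then for $z\in S$ and $k\ge0$,*

$$\Big|f(z)-\sum_{i<k}f_iz^i\Big|\le3M\,(2|z|/R)^k .$$

*Proof.* Cauchy's estimate gives $|f_i|\le MR^{-i}$. Put $X=2|z|/R$. If $X\le1$, the tail of the series is at most $2MX^k$. If $X>1$, the left side is at most $M+M\sum_{i<k}2^{-i}X^i\le3MX^k$. ∎

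The best bound available by truncation is $w(r)=\min_jA_jr^{p_j}$. Label the bounds needed to realize this minimum so that $p_0>p_1>\dots>p_J$, and set

$$
\nu_j=p_{j-1}-p_j,\qquad r_j=(A_j/A_{j-1})^{1/\nu_j},\qquad r_0=0,\quad r_{J+1}=\infty .
$$

The $j$-th bound is the best one for $r_j<r<r_{j+1}$, and

$$
w(r)=A_0r^{p_0}\prod_{j=1}^J\min(1,r_j/r)^{\nu_j}.\tag{2.5}
$$

We now replace $w$ by an analytic function. The inverse tangent integral

$$
\mathrm{Ti}_2(\zeta)=\int_0^\zeta\frac{\arctan s}{s}\,ds
$$

is holomorphic for $\operatorname{Re}\zeta>0$ and equals $\sum_{k\ge0}(-1)^k\zeta^{2k+1}/(2k+1)^2$ for $|\zeta|\le1$. Differentiation shows that

$$
\mathrm{Ti}_2(\zeta)=\mathrm{Ti}_2(1/\zeta)+\tfrac{\pi}{2}\log\zeta .\tag{2.6}
$$

It is therefore continuous up to the imaginary axis. On the right half of the unit disc its real part is bounded, and is nonnegative because $\operatorname{Re}\arctan s\ge0$ there. The real part vanishes on the imaginary diameter. For $s>0$, the function $\mathrm{Ti}_2(s)$ is increasing, convex in $\log s$, and at most $s$. For $s\le1$ it is at least $\pi s/4$.

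Define

$$
\Phi(z)=\exp\Big[-\frac{2}{\pi\rho}\mathrm{Ti}_2(z^\rho)\Big],\qquad
W(z)=A_0z^{p_0}\prod_{j=1}^J\Phi(z/r_j)^{\nu_j}.\tag{2.7}
$$

By (2.6), $z\Phi(z)=\Phi(1/z)$. Hence $|\Phi(z)|/\min(1,1/|z|)$ lies between a positive constant and $1$ on $S$, and equals $1$ on the two edges. Comparison with (2.5) gives, for some $c_0>0$,

$$
c_0\,w(|z|)\le|W(z)|\le w(|z|)\ \text{ on }S,\qquad |W(z)|=w(|z|)\ \text{ for }\arg z=\pm\theta .\tag{2.8}
$$

We call $W$ the *ambiguity function*. It is positive on the positive axis.

### 2.4 The optimal interpolating function

Let $T(g)=T_j(g)$ for $r_j<g<r_{j+1}$. This is optimal truncation, and it jumps at each $r_j$. We add one correction for each jump:

$$
G_*(g)=T(g)+\frac{\rho\,W(g)}{2\pi}\sum_{j=1}^J\int_{-\theta}^{\theta}
\frac{(T_j-T_{j-1})(r_je^{i\psi})}{W(r_je^{i\psi})}\,
\frac{d\psi}{\sinh\!\big(\rho\log(r_j/g)+i\rho\psi\big)} .\tag{2.9}
$$

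At $g=r_j$ we define $G_*$ by continuity. The formula is linear in the coefficients and contains only known quantities. It is unchanged if all the $A_j$ are multiplied by a common constant.

**Theorem 1.**

*(a) For every admissible $F$, the function $G_*$ is real analytic on $(0,\infty)$ and*

$$
|F(g)-G_*(g)|\le W(g)=w(g)\exp\Big[-\frac{2}{\pi\rho}\sum_{j=1}^J\nu_j\,\mathrm{Ti}_2\big(e^{-\rho|\log(g/r_j)|}\big)\Big].\tag{2.10}
$$

*In particular, $G_*$ reproduces both expansions to all the orders in (2.4).*

*(b) For every method and every $g>0$, there is an admissible $F$ for which the error at $g$ is at least $W(g)$.*

*(c) Suppose an admissible $F$ satisfies (2.4) with the smaller constants $(1-\kappa)A_j$, where $0<\kappa<1$. Then every method has error at least $\kappa W(g)$ for some admissible function with the same coefficients as $F$.*

*Proof.* (a) The equality in (2.10) follows from (2.5)–(2.7). Put $z=e^u$ and $g=e^t$, with $g\ne r_j$. Cut the strip $|\operatorname{Im}u|\le\theta$ into the pieces

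$$R_j=\{\log r_j\le\operatorname{Re}u\le\log r_{j+1}\},\qquad 0\le j\le J.$$

On $R_j$ define $h=h_j=(F-T_j)/W$. By (2.4) and (2.8), $h_j$ is bounded, and $|h_j|\le1$ on the horizontal sides.

The kernel $\mathcal K(u)=\rho/\sinh\rho(u-t)$ decays exponentially along the strip. Its only pole there is $u=t$, with residue $1$. Therefore

$$
\frac{F(g)-T(g)}{W(g)}=\sum_{j=0}^J\frac1{2\pi i}\oint_{\partial R_j}h_j\,\mathcal K\,du .
$$

The vertical segment at $\log r_j$ is traversed upward in $\partial R_{j-1}$ and downward in $\partial R_j$. On it the unknown function cancels:

$$h_{j-1}-h_j=(T_j-T_{j-1})/W.$$

The vertical segments thus contribute exactly $(G_*(g)-T(g))/W(g)$.

On the horizontal sides $\sinh\rho(s-t\pm i\theta)=\pm i\cosh\rho(s-t)$. Hence

$$
F(g)-G_*(g)=W(g)\,\frac{\rho}{2\pi}\int_{-\infty}^\infty\frac{h(s+i\theta)+h(s-i\theta)}{\cosh\rho(s-t)}\,ds .\tag{2.11}
$$

The right side is real analytic for all real $t$, so $G_*$ extends analytically across each $r_j$. Since $|h|\le1$ on the edges and $\int ds/\cosh\rho s=\pi/\rho$, we obtain (2.10). Finally, $W\le w$ gives $|G_*-T_j|\le2A_jg^{p_j}$ for every bound in the list.

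(b) By (2.8), $W$ and $-W$ are both admissible with all coefficients zero. A method returns the same value for both, and this value is at distance at least $W(g)$ from one of $\pm W(g)$.

(c) Apply the same argument to $F\pm\kappa W$. ∎

Thus $W(g)$ is exactly the minimax error. Part (c) shows that the lower bound is not peculiar to vanishing coefficients. The exponential in (2.10) is the gain over optimal truncation.

The following estimate is convenient in applications.

**Corollary 1.** *If $w(r)\le M\min\{1,(r/r_-)^N,(r_+/r)^N\}$ for all $r>0$, with $r_-\le r_+$, then*

$$
\sup_{g>0}W(g)\le M\exp\Big[-\frac{4N}{\pi\rho}\,\mathrm{Ti}_2\big((r_-/r_+)^{\rho/2}\big)\Big].\tag{2.12}
$$

*Proof.* Let $\widetilde W=M\,\Phi(r_-/z)^N\Phi(z/r_+)^N$. The ratio $W/\widetilde W$ is bounded on $S$ and has modulus at most $1$ on the edges. By the Phragmén–Lindelöf principle, $W(g)\le\widetilde W(g)$. The function $\log\widetilde W$ is concave in $\log g$ and symmetric about $g=\sqrt{r_-r_+}$. Evaluating it there gives (2.12). ∎

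## 3 Criterion for the "best" interpolating function

One may use $G_*$ directly. If a short formula such as an FPR is preferred, $G_*$ tells us which one to take.

Let $\|\cdot\|$ be any seminorm on functions on $(0,\infty)$ such that $|f|\le|h|$ implies $\|f\|\le\|h\|$, and such that $\|W\|<\infty$. Examples are weighted $L^p$ norms and the modulus at one coupling. Among finitely many candidates we select $G_{\rm best}$ by

$$
\boxed{\ I_*[G_{\rm best}]=\min_G I_*[G],\qquad I_*[G]=\|G-G_*\|\ }\tag{3.1}
$$

**Theorem 2.** *For every admissible $F$ and every candidate $G$,*

$$
\big|\,I_*[G]-\|G-F\|\,\big|\le\|W\|,\qquad
\|G_{\rm best}-F\|\le\min_G\|G-F\|+2\|W\| .\tag{3.2}
$$

*If every other value of $I_*$ exceeds the minimum by more than $2\|W\|$, then $G_{\rm best}$ is exactly the best candidate. No rule based on the coefficients, the bounds and the candidates satisfies the second inequality in general with a number smaller than $2\|W\|$.*

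*Proof.* The first inequality follows from Theorem 1(a) and the triangle inequality. Applying it to $G_{\rm best}$ and to a competitor gives the next two claims.

For the last claim, take all coefficients zero and the two candidates $\pm W$. Whichever one the rule selects, $F$ may be the other. The selected error is then $2\|W\|$, while the best error is $0$. ∎

The mean relative error $\mathcal E[G]=\Lambda^{-1}\int_0^\Lambda|(G-F)/F|\,dg$ used in [3] is also covered. Take $\|f\|=\Lambda^{-1}\int_0^\Lambda|f/G_*|\,dg$ and suppose $\eta=\sup_{0<g\le\Lambda}W/|G_*|<1$. Then $1-\eta\le|F/G_*|\le1+\eta$, so

$$
\frac{I_*[G]-\eta}{1+\eta}\le\mathcal E[G]\le\frac{I_*[G]+\eta}{1-\eta}.\tag{3.3}
$$

It remains to see how $W$ decreases with the order. Let $b\le a$, $A\ge1$ and $\sigma,\tau\ge0$. Suppose that for $0\le k\le N$ and $z\in S$,

$$
|F-F_s^{(k-1)}|\le CA^k\,k!^{\,\sigma}|z|^{a+k},\qquad
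|F-F_l^{(k-1)}|\le CA^k\,k!^{\,\tau}|z|^{b-k}.\tag{3.4}
$$

These bounds involve $N$ coefficients at each end. Let $W_N$ be their ambiguity function, and put

$$
\omega(g)=\min(g^a,g^b),\qquad E_N=\sup_{g>0}\frac{W_N(g)}{\omega(g)},\qquad x=\rho\sigma,\quad y=\rho\tau,\quad\lambda=A^{-\rho}.
$$

By Theorem 1, $E_N$ is the smallest uniform weighted error that any method can guarantee.

**Theorem 3.**

*(a) $E_N\to0$ if and only if $\min(x,y)\le1$.*

*(b) If $x=y=0$, then $\log E_N=-\frac{4}{\pi\rho}\mathrm{Ti}_2(\lambda)\,N+O(1)$.*

*(c) If $x,y<1$ and $x+y>0$, then*

$$
\log E_N\sim-\frac{4\lambda}{\pi\rho\sqrt{(1-x)(1-y)}}\;N^{1-(x+y)/2}.\tag{3.5}
$$

*(d) Let $x,y<1$, $\theta<\pi$ and $A\ge4/\sin(\theta/3)$. Even if (3.4) is known for all $k$, every method using $N$ coefficients at each end has worst-case weighted error at least $\exp(-C'N^{1-(x+y)/2})$, with $C'$ independent of $N$.*

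*Proof.* The minimum defining $w$ is attained by a small-$g$ bound for $r\le1$ and by a large-$g$ bound for $r\ge1$. Since $k^\sigma$ and $k^\tau$ are nondecreasing,

$$
w(r)=C\omega(r)\prod_{k=1}^N\min(1,Ak^\sigma r)\,\min(1,Ak^\tau/r).
$$

By (2.7) and $z\Phi(z)=\Phi(1/z)$, we get $W_N(g)=W_0(g)\exp[-\frac{2}{\pi\rho}\Sigma_N(g^\rho)]$, where

$$
\Sigma_N(v)=\sum_{k=1}^N\big[\mathrm{Ti}_2(\lambda k^{-x}/v)+\mathrm{Ti}_2(\lambda k^{-y}v)\big].\tag{3.6}
$$

The ratio $W_0/\omega$ lies between a positive constant and $C$. Therefore

$$\log E_N=-\frac2{\pi\rho}\inf_{v>0}\Sigma_N(v)+O(1).$$

(a) If $x,y>1$, then $\Sigma_N(1)$ stays bounded. Otherwise $\Sigma_N(v)\to\infty$ for every $v$. The functions $e^{-\Sigma_N}$ decrease with $N$ and are continuous on $[0,\infty]$, with value $0$ at both ends. Dini's theorem makes their convergence to zero uniform.

(b) Here $\Sigma_N$ is convex and even in $\log v$, so its minimum is at $v=1$.

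(c) Let $H_x=\sum_{k\le N}k^{-x}\sim N^{1-x}/(1-x)$. Put $v=v'\sqrt{H_x/H_y}$ with $v'$ fixed. From $\mathrm{Ti}_2(s)\le s$,

$$
\Sigma_N(v)\le\lambda\sqrt{H_xH_y}\,(v'+1/v').
$$

Fix $\delta>0$. For $k\ge\delta N$ both arguments in (3.6) are $O(N^{-(x+y)/2})$, so $\mathrm{Ti}_2(s)/s\to1$ uniformly for these terms. The terms with $k<\delta N$ make up a fraction $O(\delta^{1-x}+\delta^{1-y})$ of the upper bound. Letting $N\to\infty$ and then $\delta\to0$ gives

$$\frac{\Sigma_N(v)}{\lambda\sqrt{H_xH_y}}\to v'+\frac1{v'}.$$

These functions are convex in $\log v'$, and the limit tends to infinity at both ends. Their infima therefore converge to $2$, which proves (3.5).

Part (d) is proved in appendix A. ∎

We now specialize to the four types of [3], assuming that (3.4) holds at every order.

#### Type 1: both expansions convergent

Here $\sigma=\tau=0$. The error decreases geometrically and uniformly in $g$, however wide the gap between the two domains of convergence and however narrow the sector. By Lemma 1, the functions in Proposition 1 are of this type with constants independent of $q$. Hence (3.1) with the maximum norm rejects the bad approximant once $q$ is close to $1$.

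#### Types 2 and 3: one expansion convergent

Here one of $\sigma,\tau$ vanishes, so the error tends to zero in every sector. The divergent series need not be Borel summable. If its coefficients grow like $k!^{\,\sigma}$ and $2\theta>\pi\sigma$, then $-\log E_N$ grows like $N^{1-\pi\sigma/4\theta}$.

#### Type 4: both expansions asymptotic

The error tends to zero exactly when $2\theta\ge\pi\min(\sigma,\tau)$. This is the threshold of the Watson–Carleman uniqueness theorem [10], applied at the more favourable end.

For a narrower sector, $W_N$ converges to a nonzero function $W_\infty$ whose two expansions vanish identically. By Theorem 1 it is the largest "mixed non-perturbative effect" that itself obeys (3.4).

#### Remarks

The construction uses bounds only at the orders that are known. It needs no windows and no extrapolation to large order. If the true constants exceed the assumed $A_j$ by at most a factor $M$, then (2.10) and (3.2) hold for the same $G_*$ with $MW$ in place of $W$.

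For types 1–3, convergence can be achieved without knowing any of the constants. Suppose (3.4) holds for all $k$ with $\tau=0$ and unknown $C,A,\sigma,\theta$. Build $G_*$ at order $N$ using $\tau=0$ and $A=\sigma=\rho=L$, where $L=\log\log N$. For large $N$ the function $F$ is admissible for these values, with the same $C$, and $G_*$ does not depend on $C$.

For $g\le L^{-2}$, the bound with $k=1$ gives $W_N/\omega\le C/L$. For $g\ge L^{-2}$, equation (3.6) gives

$$
W_N/\omega\le C\exp\big(-NL^{-3L}/2L\big)=C\exp\big(-N^{1-o(1)}\big).
$$

Thus $(G_*-F)/\omega\to0$ uniformly. In any seminorm with $\|\omega\|<\infty$, criterion (3.1) then eventually selects a best member of any fixed finite set of candidates, from the coefficients alone. The case $\sigma=0$ is symmetric.

## 4 Some examples

### 4.1 Partition function of zero-dimensional $\varphi^4$ theory

Let $F(g)=\int_{-\infty}^\infty e^{-\phi^2/2-g^2\phi^4}d\phi$. Then $a=0$, $b=-1/2$, the odd $s_k$ vanish, and

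$$
s_{2k}=\frac{\sqrt2\,\Gamma(2k+\frac12)}{k!}(-4)^k,\qquad l_n=\frac{\Gamma(\frac n2+\frac14)}{2\,n!}\Big(-\frac12\Big)^n .
$$

#### Determination of the bounds

Take $\theta=\pi/2$, so that $\rho=1$. For $z=re^{i\psi}\in S$,

$$
F(z)=z^{-1/2}\int e^{-\phi^4-\phi^2/2z}\,d\phi
=e^{-i\psi/4}\int\exp\big[-\tfrac12e^{-i\psi/2}\chi^2-r^2e^{i\psi}\chi^4\big]\,d\chi .\tag{4.1}
$$

The first form follows by rescaling and provides the analytic continuation. The second follows by rotating the contour to $\phi=r^{1/2}e^{i\psi/4}\chi$. During the rotation both $\phi^4$ and $\phi^2/z$ have nonnegative real part, and at least one has positive real part, so the rotation is allowed.

For $\operatorname{Re}\xi\ge0$, the remainder of $e^{-\xi}$ after $k$ terms is at most $|\xi|^k/k!$. Apply this to the quadratic term in the first form and to the quartic term in the second. With $\cos(\psi/2)\ge2^{-1/2}$ we obtain

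$$
|F-F_s^{(2k-1)}|\le2^{k+1/4}|s_{2k}|\,|z|^{2k},\qquad |F-F_l^{(n-1)}|\le|l_n|\,|z|^{-n-1/2}.\tag{4.2}
$$

#### Result

Let $N\ge2$ be even, and build $G_*$ from the bounds (4.2) with $2k\le N$ and $n\le N$. Then

$$
\sup_{g>0}|F(g)-G_*(g)|\le3\,e^{-N}.\tag{4.3}
$$

To prove this, put $M=2^{1/4}\sqrt{2\pi}<3$, $r_-^2=e/(16N)$ and $r_+^2=e/(8N)$. We use the standard inequalities

$$\Gamma(t+\tfrac12)\le\sqrt{2\pi}\,(t/e)^t,\qquad k!\ge\sqrt{2\pi k}\,(k/e)^k,\qquad \Gamma(k+\tfrac14)\le2\,\Gamma(k+\tfrac12),$$

valid for $t>0$ and $k\ge1$. They give

$$
2^{N/2+1/4}|s_N|\le Mr_-^{-N},\qquad |l_N|\le N^{-1/2}r_+^N\le Mr_+^{N+1/2}.
$$

The bound with $k=0$ is $|F|\le M$. Corollary 1 therefore applies, with $r_-/r_+=2^{-1/2}$. The first four terms of the alternating series give $\mathrm{Ti}_2(2^{-1/4})>0.7855>\pi/4$, and (4.3) follows.

The analysis in [3] assumes the coefficients through order $100$ and lists FPRs with mean relative errors between $2\times10^{-9}$ and $7\times10^{-4}$. With those coefficients, (4.3) guarantees an error below $2\times10^{-43}$. The function $F$ is decreasing, and (4.2) with $n=1$ gives $F(1000)>0.05$. By (3.3), our criterion determines the error of each of those FPRs to within $10^{-40}$, so it provably ranks all of them correctly.

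Geometric convergence for this particular integral is also known for the optimized $\delta$ expansion [16]. Here it follows from the bounds (4.2) alone.

### 4.2 Correlation functions in lattice $\varphi^4$ theory

Consider a lattice with $V$ sites in any dimension. Let $K$ be a real symmetric matrix with spectrum in $[\kappa_-,\kappa_+]$, where $\kappa_->0$. For a monomial $O$ of degree $d$, define

$$
Z_O(g)=\int d^V\phi\;O(\phi)\exp\Big[-\tfrac12\phi\cdot K\phi-g^2\sum_i\phi_i^4\Big],\qquad\langle O\rangle=\frac{Z_O}{Z_1}.
$$

For positive mass parameter this includes the model studied in [7]. With $D=V+d$ we have $a=0$ and $b=-D/2$.

#### Determination of the bounds

The rescaling and rotation in (4.1) apply to the radial variable $|\phi|$. We have $|O|\le|\phi|^d$ and $|\phi|^4/V\le\sum_i\phi_i^4\le|\phi|^4$. For $\theta=\pi/2$ the two remainders are therefore bounded by $\alpha_{2k}|z|^{2k}$ and $\beta_n|z|^{-n-D/2}$, where

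$$
\alpha_{2k}=\frac{\Omega_V\,\Gamma(2k+\frac D2)}{2\,k!}\Big(\frac{2\sqrt2}{\kappa_-}\Big)^{2k+D/2},\qquad
\beta_n=\frac{\Omega_V\,\Gamma(\frac n2+\frac D4)}{4\,n!}\Big(\frac{\kappa_+}2\Big)^nV^{n/2+D/4}.
$$

Here $\Omega_V$ is the area of the unit sphere in $\mathbb R^V$. For even $N\to\infty$, Stirling's formula gives

$$
\alpha_N^{-1/N}\sim\kappa_-\sqrt{\frac{e}{16N}},\qquad\beta_N^{1/N}\sim\kappa_+\sqrt{\frac{Ve}{8N}} .
$$

#### Result

Let $G_O$ be the function (2.9) for $Z_O$, built from these bounds through order $N$. Apply Corollary 1 to $W$ with $M=\alpha_0$. Apply it again with $M=\beta_0$ to $z^{D/2}W$, which is the ambiguity function of $r^{D/2}w(r)$. In both cases $r_-/r_+\to\kappa_-/(\kappa_+\sqrt{2V})$. Hence $|Z_O-G_O|\le\min(1,g^{-D/2})\,e^{-(\gamma-o(1))N}$, where

$$
\gamma=\frac4\pi\,\mathrm{Ti}_2\Big(\frac{\sqrt{\kappa_-/\kappa_+}}{(2V)^{1/4}}\Big)\ge\frac{\sqrt{\kappa_-/\kappa_+}}{(2V)^{1/4}} .
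$$

The function $Z_1/\min(1,g^{-V/2})$ is continuous and positive on $[0,\infty]$, so it is bounded below. Also $Z_O/\min(1,g^{-D/2})$ is bounded. Taking the quotient, we find for large $N$

$$
\Big|\langle O\rangle-\frac{G_O(g)}{G_1(g)}\Big|\le\min(1,g^{-d/2})\,e^{-(\gamma-o(1))N},\tag{4.4}
$$

uniformly in $g>0$. The $o(1)$ depends on $V$, $K$ and $d$.

Thus on every finite lattice, every correlation function has a two-point interpolation that converges geometrically over the whole range of the coupling. No information on the complex zeros of $Z_1$ is needed.

### 4.3 Free energy of the $c=1$ string at self-dual radius

With the subtractions made in [3], the free energy is $F(\mu)=U(\mu)+P(\mu)$, where

$$
U(\mu)=\int_0^\infty f(s)e^{-2\mu s}ds,\qquad f(s)=\frac1{4s}\Big(\frac1{\sinh^2s}-\frac1{s^2}+\frac13\Big),
$$

$$
P(\mu)=\Big(\frac{\mu^2}2-\frac1{12}\Big)\log\frac{\mu+1}{\mu}-\frac\mu2+\frac14 .
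$$

Here $a=0$ and $b=-1$.

#### Determination of the bounds

Fix $\pi/2<\theta<\pi$. The function $f$ is holomorphic and bounded for $|s|<3$ and for $|\arg s|\le\theta/2$. For $\mu\in S$, integrate along the ray $\arg s=-\frac12\arg\mu$, on which $\operatorname{Re}(\mu s)\ge|\mu s|\cos(\theta/2)$. Applying Lemma 1 to $f$ and integrating bounds the $k$-th remainder of $U$ by $CA^kk!\,|\mu|^{-1-k}$.

The function $\mu P$ is holomorphic and bounded for $|\mu|>2$, and is bounded on $S$. Lemma 1 in the variable $1/\mu$ bounds its remainders geometrically. This proves the second half of (3.4) with $\tau=1$.

For small $\mu$, split the integral at $s=1$. Up to entire functions,

$$\int_1^\infty \frac{e^{-2\mu s}}{s}\,ds=-\log\mu,\qquad \int_1^\infty \frac{e^{-2\mu s}}{s^3}\,ds=-2\mu^2\log\mu .$$

The other contributions are holomorphic for $\operatorname{Re}\mu>-1$. The singular part of $U$ is thus $(\mu^2/2-1/12)\log\mu$, which cancels against $P$. So $F$ is holomorphic for $|\mu|<1$ and bounded on $S$. Lemma 1 gives the first half of (3.4) with $\sigma=0$.

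#### Result

This example is of type 3, with $x=0$ and $y=\pi/(2\theta)$. Given $\epsilon>0$, take $\theta$ close enough to $\pi$. Theorem 3(c) then gives

$$
|F(\mu)-G_*(\mu)|\le\min(1,1/\mu)\,\exp\big(-N^{3/4-\epsilon}\big)\tag{4.5}
$$

for all $\mu>0$ and all sufficiently large $N$.

## 5 Discussions

Under the bounds (2.4), the landscape problem has an exact solution. The function (2.9) has the smallest possible worst-case error at every coupling, and the criterion (3.1) has the best possible selection guarantee. Formula (2.11) also shows what the window criterion misses. The error at intermediate coupling is controlled by the remainders on the edges of the sector, at all scales and with weight $1/w$.

The optimality is relative to the information (2.4). A particular FPR can be more accurate than $G_*$ for a particular $F$. Further structure, such as positivity [8] or a known Borel surface [9], can lower the attainable error. Theorem 3(d) shows, in the range it covers, that remainder bounds at all higher orders cannot improve the power of $N$ in (3.5).

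Analyticity in a sector excludes a phase transition at positive coupling, so the infinite Ising lattice of [3] is not covered. We know no bounds of the form (2.4) for the $SU(3)$ plaquette and make no claim about it. Our rate for lattice $\varphi^4$ theory is not uniform in the volume, although remainder bounds uniform in $V$ would give a uniform result through Theorem 1. Finally, we have assumed exact coefficients and have not evaluated (2.9) numerically. Errors in the coefficients propagate linearly, but the optimal formula for noisy data remains to be found.

## Appendix A: Lower bound with remainder bounds at all orders

We prove Theorem 3(d). Let $c=\sin(\theta/3)$. For $0<\epsilon,\delta\le1/2$ define

$$
\zeta=\frac{z+\epsilon}{1+\delta z},\qquad B_{\epsilon,\delta}(z)=\frac{\zeta^\rho-\epsilon^\rho}{\zeta^\rho+\epsilon^\rho}.
$$

For $z\in S$, the arguments of $z+\epsilon$ and $1+\delta z$ both lie between $0$ and $\arg z$, so $|\arg\zeta|\le\theta$. For $|z|\le c\epsilon$ or $|z|\ge1/(c\delta)$ we have $|\arg\zeta|\le2\theta/3$. On these three sets $\operatorname{Re}\zeta^\rho\ge0$, so $B_{\epsilon,\delta}$ is holomorphic and bounded by $1$. It vanishes at $z=0$, and Schwarz's lemma gives, on all three sets,

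$$
|B_{\epsilon,\delta}(z)|\le\min\{1,|z|/(c\epsilon)\}.\tag{A.1}
$$

Now let $0<g\le1/\delta$ and $s=g/\epsilon$. Then $\zeta/\epsilon\ge Q(s)$, where $Q(s)=(1+s)/(1+\min(1,s/4))>1$. The function $\log[(Q^\rho+1)/(Q^\rho-1)]$ is continuous for $s>0$. It is $O(\log(1/s))$ as $s\to0$ and $O(s^{-\rho})$ as $s\to\infty$. Hence, with $C_1$ depending only on $\rho$,

$$
-\log B_{\epsilon,\delta}(g)\le C_1(\epsilon/g)^\rho .\tag{A.2}
$$

Set $\epsilon_k=k^{-\sigma}/2$ and $\delta_k=k^{-\tau}/2$, and define

$$
f_N(z)=z^a(1+z)^{b-a}\prod_{k=1}^NB_{\epsilon_k,\delta_N}(z)\,B_{\delta_k,\epsilon_N}(1/z).
$$

Let $C_0$ bound $|1+z|^{b-a}$ on $S$ and on $|z|\le1/2$. By (A.1), on $S$ and on the disc $|z|<c\epsilon_N$,

$$
|z^{-a}f_N(z)|\le C_0(2/c)^k\,k!^{\,\sigma}|z|^k\qquad(0\le k\le N).
$$

In particular, the first $N$ small-$g$ coefficients of $f_N$ vanish.

For $k>N$, apply Lemma 1 to $z^{-a-N}f_N$ with $R=c\epsilon_N$. The $k$-th remainder of $f_N$ is at most

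$$
3C_0(2/c)^NN!^{\,\sigma}(4N^\sigma/c)^{k-N}|z|^{a+k}\le3C_0(4/c)^k\,k!^{\,\sigma}|z|^{a+k}.
$$

The same argument applies to $z^{-b}f_N$ in the variable $1/z$. Since $A\ge4/c$, the two functions $\pm Cf_N/(3C_0)$ satisfy (3.4) for all $k$, and their first $N$ coefficients vanish at both ends. No method using only these coefficients can distinguish them.

At $g=N^{(\tau-\sigma)/2}$ we have $\delta_Ng\le1$ and $\epsilon_N/g\le1$, so (A.2) applies to every factor. Therefore

$$
\frac{f_N(g)}{\omega(g)}\ge2^{b-a}\exp\big[-C_1(H_xg^{-\rho}+H_yg^\rho)\big].
$$

Both terms in the exponent are $O(N^{1-(x+y)/2})$, which proves the claim. ∎
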